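\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bq}{\beta_{\mathrm{QM}}}
\newcommand{\bn}{\beta_{\mathrm{NC}}}

\begin{document}

\title{Stretched-exponential state-independent violation\\
of correlation inequalities for noncontextual theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every large dimension $d$ we construct a finite test of
noncontextuality which all quantum states pass with probability at least
$0.99$, and which noncontextual hidden variable theories pass with
probability at most $\exp[-\Omega(d^{1/3})]$. For systems of qubits, a
variant is passed with certainty, against $\exp[-\Omega(d^{1/4})]$. The
violation is thus doubly exponential in the number of qubits. The same
ratio of probabilities is at most $e$ for state-independent tests built
from rays, such as those of [Phys. Rev. Lett. \textbf{103}, 050401
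(2009)], at most $d$ for Bell tests, and at most
$\exp[O(\sqrt{d\ln d})]$ for any test with polynomially many observables
per context.
\end{abstract}

\maketitle

\emph{Introduction.---}The Kochen-Specker (KS) theorem \cite{KS} forbids
context-independent values for quantum observables. Its experimental form
is a noncontextuality inequality, and some of these inequalities are
violated by all states \cite{Cabello08}. Badzi{\c a}g, Bengtsson, Cabello,
and Pitowsky \cite{BBCP} obtained one in every dimension $d\ge3$. Their
violation is small: a KS set with $n$ bases guarantees a gap of $2$ on a
total of $n(d-2)$.

Later work simplified and optimized these inequalities
\cite{YO,Kleinmann,Review} and found violations that grow with $d$
\cite{Cabello10}. Ramanathan, Liu, and Horodecki \cite{RLH} obtained a
ratio of quantum to classical bias of order $\sqrt d/\ln d$. For triples
of Pauli observables this ratio is at least $(d+2)/(2\sqrt{d+1})$, a bound
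presented in Ref.~\cite{Robert} and credited there to Jonah. These ratios
are polynomial in $d$, as are those of Bell inequalities \cite{Mermin}. In
both examples a noncontextual theory still passes half of the runs.

How rarely can noncontextual theories be made to pass a test that every
quantum state passes? Can contextuality exceed the polynomial scale of
Bell inequalities? In this Letter we prove the following.

(i) Let $0<\delta\le1/3$, $d\ge8/\delta$, and $m\ge1$. There is a test with
$m$ observables per context whose quantum pass probability is the same
number $\bq\ge1-\delta$ for all states, and whose noncontextual pass
probability is
\begin{equation}
\bn\le d^{2}\,2^{-m}\exp\!\left(\frac{13000\,m^4}{\delta^2d}\right).
\label{main}
\end{equation}
For $m=\lfloor(\delta^2d)^{1/3}/40\rfloor$ this gives
$\bn\le d^2e^{-0.48m}$, which is $\exp[-\Omega(d^{1/3})]$ at fixed $\delta$.

(ii) If $d$ is a power of two and $d\ge2^{43}m^4$, there is a test with
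$m$ observables per context such that, for all states,
\begin{equation}
\bq=1,\qquad \bn\le3d\,(5/8)^m .
\label{perfect}
\end{equation}

(iii) For every test with at most $m$ observables per context, and every
state,
\begin{equation}
\frac{\bq}{\bn}\le
\min\left\{2^m,\;2^{d-1},\;2e^{1+2\sqrt{d\ln2m}}\right\}.
\label{converse}
\end{equation}

Our terminology is as follows. A \emph{test} is a finite family of contexts
$c$, drawn with probabilities $p_c$. Each context lists compatible
observables with values $\pm1$ and a set of accepted outcome strings. The
indicator $B^c$ of this set is a polynomial in the outcomes, so the pass
probability $\beta=\sum_cp_c\langle B^c\rangle$ is a linear combination of
correlations. A noncontextual theory is a mixture of assignments $f$ of one
value $f(A)=\pm1$ to each observable, and $\bn$ is the maximum of $\beta$
over all $f$. As in Ref.~\cite{BBCP}, no sum, product, or exclusivity rule
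is imposed on $f$. Since the scores $B^c$ are nonnegative, the ratio
$\bq/\bn$ cannot be inflated by subtracting a constant.

\emph{Classical inequality.---}We label the observables $A(M,Y)$ by a
matching $M$ of $\{1,\dots,d\}$ with $n=\lfloor d/2\rfloor$ edges and a
string $Y$ of signs $Y_\ell$, one for each edge $\ell\in M$.

Let $h$ be the power of two with $\delta d/4<h\le\delta d/2$, so that
$h\ge4$. Let $G$ be the binary vector space with $h$ elements, and put
$k=\lceil(1-\delta)d/h\rceil$. Take a set $V$ of $d$ vertices containing
$O=G\times\{1,\dots,k\}$, and call the sets $G\times\{i\}$ \emph{orbits}.
Each nonzero $a\in G$ defines a matching $M_a$ of $O$ with the \emph{tied}
edges $\{(z,i),(z+a,i)\}$. Pair the other vertices once and for all into
\emph{free} edges, leaving one vertex over if $d$ is odd. Since
$(1-\delta)d\le kh<(1-\delta/2)d$, the free edges form a fraction
$\gamma\ge\delta/4$ of the $n$ edges.

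To draw a context, choose a bijection $\pi:V\to\{1,\dots,d\}$ and a string
$x\in\{\pm1\}^O$. Then, for each $j=1,\dots,m$, choose a nonzero
$a_j\in G$, a sign $\sigma_j$, and a new sign for every free edge. All
choices are uniform and independent. The observable $A_j$ is $A(M,Y)$,
where $M$ is the image under $\pi$ of $M_{a_j}$ and the free edges. The
image of a tied edge $\{v,v'\}$ carries the sign $\sigma_jx_vx_{v'}$, and
that of a free edge carries its new sign. The label $(M,Y)$ does not record
which edges are free.

Let $\mathcal J$ be the family of sets $J\subseteq\{1,\dots,m\}$ with
$\sum_{j\in J}a_j=0$, and put
\begin{equation}
B=\frac1{|\mathcal J|}\sum_{J\in\mathcal J}\;\prod_{j\in J}\sigma_jA_j .
\label{B}
\end{equation}
This is the average of a character of the group $\mathcal J$. It equals $1$
if some character $\chi$ of $G$ satisfies $A_j=\sigma_j\chi(a_j)$ for all
$j$, and $0$ otherwise. We now show that every assignment $f$ obeys
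(\ref{main}).

For each $\chi$, the substitution $x_{(z,i)}\to\chi(z)x_{(z,i)}$,
$\sigma_j\to\chi(a_j)\sigma_j$ preserves the distribution and the
observables. Hence the $h$ characters are matched with equal probability.
Given $(\pi,x)$, the $m$ draws are independent, so
\begin{equation}
\beta\le h\,\E\left(\frac{1+F}2\right)^{m}\le h\,2^{-m}\,\E e^{m|F|},
\label{reduction}
\end{equation}
where $F(\pi,x)=\E[\sigma f(A)\,|\,\pi,x]$ refers to a single draw. We must
show that $F$ is rarely far from zero.

Fix an event $W$, depending only on $(\pi,x)$, of probability $e^{-L}$.
Until Eq.~(\ref{bias}) we condition on $W$ and set $\sigma=+1$. For a
string of signs $Y$ and data $Z$, let $D(Y|Z)$ be the mean relative entropy
of the conditional law of $Y$ with respect to the uniform law. For a single
sign, put $q(Y_\ell|Z)=\E[\E(Y_\ell|Z)^2]$. Then
$D(Y_\ell|Z)\le q(Y_\ell|Z)$, and $q$ can only increase when $Z$ is
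enlarged.

Reversing $\sigma$ and all free signs sends $Y$ to $-Y$. Thus $\E(F|W)$ is
the mean of $[f(A(M,Y))-f(A(M,-Y))]/2$. This function is bounded by $1$ and
averages to zero for uniform $Y$. By Pinsker's inequality,
\begin{equation}
|\E(F|W)|\le\sqrt{2D(Y|M)} .
\label{pinsker}
\end{equation}
Give the edges independent uniform times in $[0,1]$, and let $S_u$ be the
set of edges with time below $u$. The chain rule, applied in order of time,
gives
\begin{equation}
\begin{split}
D(Y_{S_s}|Z)&\le\int_0^s I(u)\,du,\\
I(u)&=\sum_\ell q(Y_\ell|Z,Y_{S_u\setminus\ell}).
\end{split}
\label{chain}
\end{equation}
Here $Z$ determines the set of edges, and the random sets are part of the
conditioning data. For $Z=M$ we bound $I(u)$ in two ways. The first bound
uses the many directions $a$ and fails near $u=1$. The second uses the free
edges and holds for all $u$.

The first bound rests on the following estimate. For every fixed
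$R\subseteq O$,
\begin{equation}
\sum_{\{v,v'\}\subseteq O\setminus R}q(x_vx_{v'}|\pi,x_R)\le e^2(L+3)^2 .
\label{pairs}
\end{equation}
To see this, fix $(\pi,x_R)$. The remaining signs are uniform on a set of
some density $e^{-\lambda}$. Let $c_{vv'}$ be the mean of $x_vx_{v'}$ on
this set, and let $P=\sum c_{vv'}x_vx_{v'}$. Bonami's inequality
\cite{Bonami,ODonnell} states that $\|P\|_r\le(r-1)\|P\|_2$ for $r\ge2$ and
every quadratic polynomial in uniform signs. The mean of $P$ on the set is
$\|P\|_2^2$, so H\"older's inequality yields
\[
\|P\|_2^2\le e^{\lambda/r}\|P\|_r\le e^{\lambda/r}(r-1)\|P\|_2 .
\]
Taking $r=\lambda+2$ gives $\sum c_{vv'}^2\le e^2(\lambda+1)^2$. By Bayes'
rule, the values of $(\pi,x_R)$ with $\lambda>L+t$ have probability at most
$e^{-t}$ given $W$. Therefore $\E(\lambda+1)^2\le L^2+4L+5\le(L+3)^2$,
which proves (\ref{pairs}).

Now let $O'$ be a union of orbits and $Z_0=(\pi,a,x_{O\setminus O'})$. For
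the edges $\ell=\{v,v'\}$ of $M_a$ within $O'$, write $w_\ell=x_vx_{v'}$.
We claim that
\begin{equation}
\sum_\ell q(w_\ell|Z_0,w_{S_u\setminus\ell})
\le\frac{40\,(L+3)^2}{h\,(1-u)^2}.
\label{first}
\end{equation}
Let $R$ contain $O\setminus O'$ and, independently with probability
$\sqrt u$, each vertex of $O'$. For fixed $a$, the edges in $O'$ with both
ends in $R$ are distributed as $S_u$, and $x_R$ determines their signs. An
edge $\ell$ is disjoint from $R$ with probability
$(1-\sqrt u)^2\ge(1-u)^2/4$, independently of the other edges. Since $a$ is
independent of $(\pi,x)$, the term of $\ell$ is at most
\[
\frac4{(1-u)^2}\,\E_R\!\left[\mathbf 1_{\ell\cap R=\emptyset}\;
q(w_\ell|\pi,x_R)\right].
\]
Sum over $\ell$ and average over the $h-1$ directions. A pair of vertices
belongs to at most one $M_a$, so (\ref{pairs}) applies. The claim follows
from $4e^2/(h-1)\le40/h$.

In $I(u)$, enlarge $M$ to $(\pi,a)$. The free signs are independent fair
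coins, so they contribute nothing and can be dropped from the conditioning.
Put $\Lambda=L+\ln d$, which exceeds $L+3$ because $d\ge24$. Then
(\ref{first}) with $O'=O$ gives
\begin{equation}
I(u)\le\frac{160\,\Lambda^2}{\delta d\,(1-u)^2}.
\label{Ione}
\end{equation}

For the second bound, let $T_\ell=1$ if $\ell\in M$ is free and $T_\ell=0$
otherwise. Before conditioning on $W$, the string $T$ given $(M,Y)$ is
uniform among the strings with $\gamma n$ ones. Conditioning multiplies
probabilities by at most $e^L$. By the chain rule, the mean relative
entropy of $T$ given $(M,Y)$ with respect to that uniform law is then at
most $L$. Independent bits of mean $\gamma$ contain exactly $\gamma n$ ones
with probability at least $1/(n+1)\ge1/d$. Replacing the reference law by
this product law therefore adds at most $\ln d$. Relative entropy with
respect to a product law is superadditive, so
\begin{equation}
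\sum_\ell\E\,K\big(\Pr(T_\ell=1|M,Y),\gamma\big)\le\Lambda ,
\label{budget}
\end{equation}
where $K(p,\gamma)$ is the relative entropy between bits of means $p$ and
$\gamma$. The Hellinger bound gives
$K(p,\gamma)\ge(\sqrt p-\sqrt\gamma)^2$.

Fix $M$, an edge $\ell$, and all the other signs $Y_{M\setminus\ell}$. Let
$b$ be the conditional mean of $Y_\ell$, and $p$ the conditional
probability that $\ell$ is free. A free sign is a fair coin, so also
observing $Y_\ell=y$ changes $p$ to $p/(1+yb)$. The value $y$ has
probability $(1+yb)/2$. The average of $K$ over $y$ is thus at least
\begin{align*}
&\frac12\sum_{y=\pm1}\Big(\sqrt p-\sqrt{\gamma(1+yb)}\Big)^2\\
&\qquad\ge\frac\gamma4\Big(\sqrt{1+b}-\sqrt{1-b}\Big)^2
\ge\frac{\gamma b^2}4 .
\end{align*}
In words, the sign of an edge is predictable only to the extent that the
label reveals whether the edge is free. With (\ref{budget}),
\begin{equation}
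I(u)\le\sum_\ell q(Y_\ell|M,Y_{M\setminus\ell})
\le\frac{4\Lambda}\gamma\le\frac{16\Lambda}\delta .
\label{Itwo}
\end{equation}

It remains to combine the two bounds. Since
$\int_0^\infty\min(\alpha,\alpha'/s^2)\,ds=2\sqrt{\alpha\alpha'}$,
Eqs.~(\ref{chain}), (\ref{Ione}), and (\ref{Itwo}) give
$D(Y|M)\le102\,(\Lambda^3/\delta^2d)^{1/2}$. By (\ref{pinsker}),
\begin{equation}
|\E(F|W)|\le15\left[\frac{(L+\ln d)^3}{\delta^2d}\right]^{1/4}.
\label{bias}
\end{equation}
Put $\tau=(|F|/15)^{4/3}(\delta^2d)^{1/3}$. Applying (\ref{bias}) to the
events $F\ge\epsilon$ and $F\le-\epsilon$ shows that
$\Pr(\tau\ge t)\le2d\,e^{-t}$. Hence $\E e^{3\tau/4}\le4(2d)^{3/4}$.
Young's inequality gives
\[
m|F|\le\frac{3\tau}4+\frac{(15m)^4}{4\delta^2d}.
\]
Insert this in (\ref{reduction}). Since $15^4/4<13000$, and
$4h(2d)^{3/4}\le d^2$ for $h\le d/6$ and $d\ge24$, inequality (\ref{main})
follows.

\emph{Quantum violation.---}In an orthonormal basis
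$|1\rangle,\dots,|d\rangle$, define
\begin{equation}
A(M,Y)=\sum_{\ell=\{s,s'\}\in M}
Y_\ell\big(|s\rangle\langle s'|+|s'\rangle\langle s|\big),
\end{equation}
adding the projector onto the unmatched basis vector if $d$ is odd. These
operators are Hermitian and square to the identity. In a given context, the
$kh$ orthonormal vectors
\begin{equation}
|i,\chi\rangle=\frac1{\sqrt h}\sum_{z\in G}
\chi(z)\,x_{(z,i)}\,|\pi(z,i)\rangle
\label{eigen}
\end{equation}
satisfy $A_j|i,\chi\rangle=\sigma_j\chi(a_j)|i,\chi\rangle$ for all $j$.
The vectors $|s\rangle\pm|s'\rangle$ on the free edges, and the unmatched
vector if there is one, complete a joint eigenbasis. So the $A_j$ commute,
and $B$ is a projector of rank at least $kh$.

Conjugation by a signed permutation matrix can be absorbed into $\pi$, $x$,
and the free signs. The average of $B$ over contexts therefore commutes
with all such matrices, and is a multiple of the identity. Taking the
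trace, every state gives the same value
\begin{equation}
\bq\ge kh/d\ge1-\delta .
\end{equation}
This completes the proof of (i).

\emph{The quantum test can be passed with certainty.---}The free edges are
what keeps $\bq$ below $1$. To prove (ii), we let whole orbits take over
their role. Let $k$ be the power of two with $2^{12}m\le k<2^{13}m$, and
take $h=d/k$ and $V=O$. Draw the context as before, but give observable $j$
an independent sign $\sigma_{j,i}$ on each orbit $i$. The vectors
(\ref{eigen}) now form a basis, with eigenvalues $\sigma_{j,i}\chi(a_j)$.
We accept exactly these strings, so $\bq=1$.

By the earlier substitution and the symmetry among orbits,
\begin{equation}
\beta\le d\,\E\left(\frac{1+F}2\right)^m,\qquad
F=\E[\sigma_1f(A)\,|\,\pi,x],
\label{reduction2}
\end{equation}
where $\sigma_i$ now denotes the sign of orbit $i$ in a single draw.
Condition on an event $W$ of probability $e^{-L}$, depending on $(\pi,x)$,
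on which $\prod_vx_v$ is constant. The signs $\sigma_i$ stay random.
Distances between laws will be total variation distances.

Let $C_i\subset M$ be the $h/2$ edges of orbit $i$. Before conditioning,
and given $(\sigma_1,M,Y)$, these sets form a uniformly random partition of
$M$ into equal parts. Apply the chain rule to $C_2,\dots,C_{k/2+1}$. For
some index $i$ in this range, the law of $C_i$ given
$(\sigma_1,M,Y,C_2,\dots,C_{i-1})$ has mean relative entropy at most $2L/k$
with respect to the uniform one. Fix this $i$. Let $Z$ consist of $M$, the
sets $C_2,\dots,C_{i-1}$, and the signs on these sets. Let $Y'$ be the
signs on the remaining edges, whose number lies between $kh/4$ and $kh/2$.
By Pinsker's inequality, $(\sigma_1,Z,Y',C_i)$ is within
$\epsilon=\sqrt{L/k}$ of $(\sigma_1,Z,Y',C)$, where $C$ is a uniform set of
$h/2$ remaining edges, independent of $(\sigma_1,Y')$ given $Z$.

For a set $N$ of remaining edges, let $\Delta(N)$ be the distance, given
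$Z$, by which the law of $(\sigma_1,Y')$ moves when the signs on $N$ are
flipped. Reversing $\sigma_i$ flips the signs on $C_i$ and preserves the
law of $(\sigma_1,Z,Y',C_i)$. Hence $\E\Delta(C)\le2\epsilon$. The function
$\Delta$ is subadditive under symmetric differences. Moreover, a uniform
set of any even size up to $h$ is the symmetric difference of two suitably
coupled copies of $C$. For such a set $N$, therefore,
$\E\Delta(N)\le4\epsilon$.

Let $Q$ contain each remaining edge independently with probability $1/k$,
and let $S$ consist of the other remaining edges. The mean of $|Q|$ lies in
$[h/4,h/2]$, so by Chebyshev's inequality $1\le|Q|\le h$ except with
probability $4/h$. Flip $Y'$ on a uniform even subset of $Q$. This moves
the law of $(\sigma_1,Z,Y')$ by at most $4\epsilon+\Pr(|Q|>h)$.

For nonempty $Q$, the flipped string equals $Y'$ on $S$, and is uniform on
$Q$ subject to having the same product as $Y'$. That product is a function
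of $Z$, because $h/2$ is even and so
$\prod_{\ell\in M}Y_\ell=\prod_vx_v$. If $Y'_S$ were uniform given
$(\sigma_1,Z)$, the flipped string would be a uniform string $U$ with this
product.

To see that $Y'_S$ is nearly uniform, let $O'$ be the union of the orbits
$1,i,i+1,\dots,k$. The data $(\sigma_1,Z)$ are determined by $Z_0$ and the
orbit signs, and the orbit signs are independent of $(\pi,a,x)$. Thus
(\ref{chain}) and (\ref{first}), with $s=1-1/k$, give
\[
D(Y'_S|\sigma_1,Z)\le40(L+3)^2k/h .
\]
Using Pinsker's inequality once more, $(\sigma_1,Z,Y')$ is within
\[
4\epsilon+4/h+\sqrt{20}\,(L+3)\sqrt{k/h}\le4\epsilon+5(L+3)k/\sqrt d
\]
of $(\sigma_1,Z,U)$. In the latter law, $\sigma_1$ is a fair coin
independent of $(Z,U)$. Consequently,
\begin{equation}
|\E(F|W)|\le8\sqrt{L/k}+10(L+3)\,k/\sqrt d .
\end{equation}
For $L\le m$ the right-hand side is less than $1/4$, by the choice of $k$
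and $d\ge2^{43}m^4$. Splitting the event $F\ge1/4$ according to
$\prod_vx_v$, we find that its probability is at most $2e^{-m}$. Then
(\ref{reduction2}) gives $\beta\le d[(5/8)^m+2e^{-m}]$, which proves
(\ref{perfect}).

With $m$ of order $d^{1/4}$, this is a proof of the KS theorem in which
every assignment of values lies outside the joint spectrum in all but a
fraction $\exp[-\Omega(d^{1/4})]$ of the contexts.

\emph{Rays and Bell inequalities cannot give such violations.---}Suppose
that all observables have the form $\openone-2|v\rangle\langle v|$, as in
Refs.~\cite{BBCP,YO,RLH}. Give each ray the value $-1$ independently with
probability $1/d$. Consider a context with $r\le d$ distinct rays. Each
string with a single $-1$ has probability at least $1/(ed)$, and the string
with none has probability at least $1-r/d$. In the maximally mixed state
these probabilities are $1/d$ and $1-r/d$, and no other string occurs. So
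$\bq\le e\bn$ in this state, for any nonnegative scores. Degenerate
observables are therefore necessary for an unbounded state-independent
ratio.

For a Bell test of total dimension $d$, with any number of parties, the
maximally mixed state is a product state and obeys the local bound. Every
state satisfies $\rho\le d\,(\openone/d)$, so the ratio is at most $d$.
Result (i) thus separates contextuality from nonlocality by a
stretched-exponential factor in the same dimension.

\emph{Limits on the violation.---}To prove (iii), note that if a random
assignment produces each string in the joint spectrum of each context with
probability at least $p_0$, then $\bn\ge p_0\bq$. Tossing a coin for each
observable gives $p_0=2^{-m}$.

Next, let $g$ be a standard complex Gaussian vector. Its squared amplitudes
$\xi_1,\dots,\xi_d$ in a joint eigenbasis are independent exponential
variables of mean $1$. Let the first basis vector carry the desired string.
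The assignment $f(A)=\operatorname{sgn}\langle g|A|g\rangle$ produces this
string whenever $\xi_1>\sum_{i\ge2}\xi_i$, which has probability $2^{1-d}$.

Finally, put $t=2\sqrt{d\ln2m}$. If $t>d$, the third bound in
(\ref{converse}) follows from the second. Otherwise take
$f(A)=\operatorname{sgn}(\langle g|A|g\rangle-\operatorname{tr}A)$. This
gives the desired value to $A_j$ when $\xi_1-1+X_j>0$, where $X_j$ is a
signed sum of the variables $\xi_i-1$ with $i\ge2$. For $|s|\le1/2$ we have
$\E e^{s(\xi_i-1)}\le e^{s^2}$, so
$\Pr(X_j\le-t)\le e^{-t^2/4d}=1/(2m)$. Thus all $X_j$ exceed $-t$ with
probability at least $1/2$. Independently, $\xi_1>1+t$ with probability
$e^{-1-t}$. This proves (\ref{converse}).

For $m\le d^{1/4}$ and fixed $\delta$, result (i) is therefore within a
factor $O(d^2)$ of the largest possible ratio $2^m$. For a ratio
$2^{\Omega(m)}$, dimension $O(m^3)$ is sufficient and dimension
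$\Omega(m^2/\ln m)$ is necessary.

\emph{Remarks.---}The violation survives readout errors. The last
expression in (\ref{reduction}) also bounds the probability of matching
some character with any prescribed pattern of errors. If we accept up to
$\eta m$ errors, with $\eta<1/2$, the bound (\ref{main}) is multiplied by
at most $2^{mH(\eta)}$, where $H$ is the binary entropy. It remains
$\exp[-\Omega(d^{1/3})]$ when $m$ is a small enough multiple of $d^{1/3}$.
Independent readout errors at any rate below $\eta$ are then tolerated. We
do not treat imperfect compatibility. The constants have not been
optimized, and for $\delta=1/3$ the bound $d^2e^{-0.48m}$ becomes
nontrivial only at about 40 qubits.

Large ratios are known for other figures of merit. Amaral, Terra Cunha, and
Cabello \cite{ATC} found state-dependent ratios nearly linear in the number
of projectors. Simmons \cite{Simmons} bounded the fraction of projectors
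that need contextual values. Some orthogonality graphs have independence
ratio exponentially small in $d$ \cite{FR,BCW}. This gives exponential
ratios if exclusivity is assumed, or is enforced by negative coefficients.
With nonnegative scores, such state-independent tests fall under the bound
$e$ above. To our knowledge, no superpolynomial ratio of pass probabilities
was known.

Several ingredients are borrowed. Signed matchings and the vectors
(\ref{eigen}) come from the hidden matching problem \cite{BJK,GKKRW}. It
has been applied to Bell inequalities \cite{BRSW}, to KS sets in
Ref.~\cite{RLH}, which is the closest earlier construction, and to
preparation contextuality \cite{Karmakar}. The step leading to
(\ref{pairs}) is the standard level-two inequality \cite{KKL,ODonnell}. The
rule (\ref{B}) is a Hadamard-code test of the kind used in Ref.~\cite{ST},
and the use of entropies of random subsets follows Samorodnitsky
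\cite{Samorodnitsky}. The two Gaussian assignments adapt the cap used in
Ref.~\cite{Simmons} and the protocol of Raz \cite{Raz}. What we add is the
concealment of independent signs inside commuting observables, and the
entropy arguments that exploit it. These make the failure probabilities of
the $m$ observables essentially multiply, although $m$ far exceeds the
number of qubits.

\emph{Conclusions.---}In every large dimension there is a finite,
state-independent test for which the ratio of quantum to noncontextual pass
probabilities is $\exp[\Omega(d^{1/3})]$. Together with (\ref{converse}),
this shows that the largest ratio is doubly exponential in the number of
qubits. For contexts of polynomial size, the optimal power of $d$ in the
exponent lies between $1/3$ and $1/2$. Its exact value remains open, as
does the question whether larger contexts can reach $2^{\Omega(d)}$.

\end{document}
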